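\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\tna}{\widetilde{\nabla}}
\newcommand{\tRic}{\widetilde{\operatorname{Ric}}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DE}{\Delta_{\mathrm{E}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\title[Obstruction-flat metrics with Neumann conditions]
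{Einstein metrics from conformal gravity; the Neumann problem for the
obstruction tensor in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In even dimensions the vanishing of the Fefferman--Graham obstruction
tensor is a conformally invariant equation, satisfied by Einstein
metrics and by many others. Maldacena proposed, in dimension four, that
a Neumann boundary condition singles out the Einstein solutions. We
prove this for the full non-linear equation in every even dimension
$n\geq 6$, near hyperbolic space and near any convex cocompact
hyperbolic manifold whose limit set has dimension less than two. More
generally it holds near every Poincar\'e--Einstein metric for which
$n/2-1$ explicit second order problems have only the zero solution. It
can fail without this hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

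A Riemannian metric in even dimension $n$ is called {\em
obstruction-flat} if its Fefferman--Graham obstruction tensor $\cO_{ab}$
vanishes \cite{FG}. This is a conformally invariant equation of order
$n$. It is the Euler--Lagrange equation of the total $Q$-curvature
\cite{GH}, and for $n=4$ it is the Bach equation. In physics it is the
field equation of {\em conformal gravity}; for the six dimensional
theory see \cite{LPP}. Metrics conformal to an Einstein metric are
obstruction-flat, but locally they form a small part of the solution
space. One would like to have boundary conditions which pick them out.

The natural setting is a compact connected manifold $M$ with non-empty
boundary $\Sigma$ and interior $M_+$. Metrics on $M$ will always be
smooth up to $\Sigma$. A metric $g_+$ on $M_+$ is {\em
Poincar\'e--Einstein} if $\Ric(g_+)=-(n-1)g_+$ and $g=\si^2g_+$ extends
to a metric on $M$, for some smooth defining function $\si$ of $\Sigma$.
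We then call $g$ a {\em compactification} of $g_+$. Near $\Sigma$ any
metric on $M$ takes the form $dx^2+h_x$, where $x$ is the distance to
$\Sigma$. We say that it is a {\em Neumann metric} if
\begin{equation}\label{neumann}
\partial_x^{\,j}h_x\big|_{x=0}=0 \qquad\text{for } j=1,3,\ldots,n-3 .
\end{equation}
By the Fefferman--Graham expansion, the compactification of a
Poincar\'e--Einstein metric by a geodesic defining function satisfies
\eqref{neumann}. Thus each Poincar\'e--Einstein metric yields an
obstruction-flat Neumann metric, and the problem is to prove a converse.

For $n=4$ such a converse was proposed by Maldacena \cite{Mal}. He
verified it for the linearised equations, and stated the expectation
that it persists for small but finite deformations of the flat model.
Earlier, Anderson had raised the question of which boundary conditions
make a Bach-flat metric conformally Einstein \cite[Section 2]{An2}.
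Formal solutions in dimension four are studied in \cite{AW,BG}, and
rigidity under further boundary conditions in \cite{GZ}. Anastasiou,
Araya and Olea \cite{AAO} extended Maldacena's argument to dimension
six, working with boundary expansions and the action; for the action in
dimension eight see \cite{AABOR}. In general even dimensions the
equation $\cO=0$ has been used as a substitute for the Einstein equation
by Helliwell \cite{He}, for metrics already known to be Einstein, and by
Anderson \cite{An1} in Lorentzian signature, where all the Cauchy data
of an Einstein metric may be prescribed. We know of no proof of the
converse for the non-linear Riemannian problem when $n\geq6$.

Our purpose here is to give one in all these dimensions. There are two
difficulties. First, \eqref{neumann} places no condition on the even
Taylor coefficients of $h_x$, whereas the Einstein equation determines
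those of order up to $n-2$, apart from the choice of conformal factor.
These relations must therefore come out of a global argument. Second,
the linearised obstruction equation has $n/2-1$ second order factors in
addition to the Einstein operator. For the $i$-th of these
\eqref{neumann} permits solutions of size $x^{2i}$, measured with $g_+$.
Once $n\geq 6$ some of these are not square integrable, so the $L^2$
theory of $g_+$ does not control them.

Write $\DE=\na^*\na-2\mathring{R}$ for the Einstein operator of $g_+$,
and put
\begin{equation}\label{lambda}
\lambda_i=2i(n-1-2i),\qquad 1\leq i\leq n/2-1 .
\end{equation}
A Neumann compactification $\si^2g_+$ will be termed {\em non-resonant}
if none of the equations $\DE E=\lambda_iE$ has a non-zero trace-free
and divergence-free solution for which $\si E$ is odd under
$x\mapsto-x$, modulo $O(x^{n-2})$. (See Definition \ref{resdef}.) Our
main result is the following.

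\begin{theorem}\label{main}
Let $n\geq6$ be even, and let $g$ be a non-resonant Neumann
compactification of a Poincar\'e--Einstein metric. There is a
neighbourhood of $g$ in $C^n(M)$ in which a Neumann metric is
obstruction-flat if and only if it is a compactification of a
Poincar\'e--Einstein metric.
\end{theorem}

\noindent The conformal class of the boundary is free to vary here, as
it does for the metrics of Graham and Lee \cite{GL}. Note also that $0$
is not among the numbers \eqref{lambda}, so $g_+$ is allowed to have
infinitesimal Einstein deformations.

The hypothesis can be verified on a large class of hyperbolic manifolds.
The double of a convex cocompact hyperbolic manifold across its
conformal infinity is a closed conformally flat manifold. By a {\em
symmetric compactification} we mean the restriction to $M$ of a smooth
reflection invariant metric in this conformal class.

\begin{theorem}\label{mainhyp}
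Let $n\geq 6$ be even, and let $\Gamma\backslash\Hy^n$ be a convex
cocompact hyperbolic manifold whose limit set is empty or has Hausdorff
dimension less than $2$. Then its symmetric compactifications are
non-resonant. In particular, every obstruction-flat Neumann metric on
the hemisphere which is sufficiently $C^n$-close to the round metric is
conformal, in the interior, to a Poincar\'e--Einstein metric.
\end{theorem}

\noindent Besides $\Hy^n$ this covers, for instance, the hyperbolic
metrics on $S^1\times B^{n-1}$ known as thermal anti-de Sitter space.
The number $2$ is optimal, and there are resonant hyperbolic manifolds
for which the conclusion of Theorem \ref{main} is false; see Section
\ref{examples}.

The main step is Theorem \ref{persist}, in which we solve directly for
the conformal factor. An Einstein scale is a solution of a linear
overdetermined equation $D\si=0$. On an obstruction-flat manifold $D$ is
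annihilated by an operator $K$ of order $n-2$, one of those constructed
by Matsumoto \cite{Mat}. (In dimension four the corresponding complex is
due to Gover, Somberg and Sou\v cek \cite{GSS}.) Condition
\eqref{neumann} says that the doubled metric is $C^{n-2}$, and this is
enough for the identity $KD=0$ to hold across $\Sigma$ on odd functions.
We deduce that the solution $\si$ persists under obstruction-flat
perturbations, provided a certain finite dimensional space $\cH$
vanishes. In Theorem \ref{decomp} we split $\cH$ into eigenspaces of
$\DE$. For this we use Matsumoto's factorisation of $K$ on Einstein
manifolds, and the decomposition of the null space of such a product
into the null spaces of its second order factors, as carried out for
densities and forms by Gover and \v Silhan \cite{GS1,GS2}. Theorem
\ref{mainhyp} is then proved in Section \ref{hyp}, by showing that the
limit set is a removable singularity.

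\section{Background: Einstein scales and the ambient metric}\label{back}

Throughout $n\geq6$ is even, and we set
$$
k=n/2-1,\qquad m=2k=n-2 .
$$
We write $\Delta=\na^a\na_a$, and $(\dv A)_b=\na^aA_{ab}$ for a
symmetric $2$-tensor $A$. The Schouten tensor $P$ and its trace $J$ are
given by $\Ric=(n-2)P+Jg$. The action $\mathring{R}$ of the curvature on
symmetric $2$-tensors is normalised by $\mathring{R}g=\Ric$. A subscript
$\circ$ denotes the trace-free part. A function or covariant tensor has
{\em weight} $w$ if it is to be multiplied by $e^{w\omega}$ when $g$ is
replaced by $e^{2\omega}g$.

\subsection{The conformal-to-Einstein operator}

The material here is standard, see \cite{BEG,Go}. The operator
$$
D\si=(\na^2\si+P\si)_\circ
$$
is conformally invariant from functions of weight $1$ to trace-free
symmetric $2$-tensors of weight $1$. Its symbol
$(\xi\otimes\xi)_\circ$ is injective, and its formal adjoint with
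respect to $g$ is $D^*A=\dv\dv A+P^{ab}A_{ab}$. Where $\si\neq0$, the
metric $\si^{-2}g$ is Einstein exactly when $D\si=0$.

Put $\nu_\si=-\frac1n(\Delta+J)\si$. The definition of $D$, and its
divergence, give
\begin{equation}\label{prolong}
\na^2\si=D\si-P\si-\nu_\si g,\qquad
d\nu_\si=P(\na\si)-\tfrac1{n-1}\dv D\si .
\end{equation}
So if $D\si=0$ then $(\si,d\si,\nu_\si)$ is parallel for a linear
connection, the tractor connection, whose coefficients depend on the
$2$-jet of $g$. In particular a solution on $M_+$ extends smoothly to
$M$, and is determined by the value of this triple at one point.

For functions $\si,\tau$ and a trace-free symmetric tensor $A$, all of
weight $1$, define
\begin{gather}
S(\si,\tau)=g(\na\si,\na\tau)+\si\nu_\tau+\tau\nu_\si, \notag\\
\beta_\si A=A(\na\si)-\tfrac{1}{n-1}\,\si\dv A
=\tfrac{n}{n-1}A(\na\si)-\tfrac1{n-1}\dv(\si A). \label{beta}
\end{gather}
Both are conformally invariant of weight $0$; the first is the tractor
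metric. From \eqref{prolong} we have
\begin{equation}\label{dS}
d\,S(\si,\tau)=\beta_\si D\tau+\beta_\tau D\si .
\end{equation}
The scalar curvature of $\si^{-2}g$ is $-n(n-1)S(\si,\si)$. Hence, for a
defining function $\si$, the metric $g_+=\si^{-2}g$ is
Poincar\'e--Einstein if and only if $D\si=0$ and $S(\si,\si)=1$. In that
case, computing with $g_+$, we find
\begin{equation}\label{scale}
\beta_\si(\si E)=-\tfrac1{n-1}\dv^{g_+}E,\qquad
S(\si,\si u)=\tfrac1n(n-\Delta^{g_+})u .
\end{equation}

\subsection{A conformally invariant operator on symmetric tensors}

The ambient metric of $g$ \cite{FG} has the form
$$
\widetilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad
g_\rho=g+2\rho P+O(\rho^2).
$$
Let $X=t\partial_t$, which we also view as a $1$-form, and let
$Q=\widetilde g(X,X)$. Then $\tna X=\operatorname{id}$ and $dQ=2X$. By
the {\em tangential part} of an ambient tensor we mean its pull-back to
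$\{t=1,\rho=0\}$. That of $X$ is zero. We have $\tRic=Q^kB$ with $B$
smooth, and the tangential part of $B$ is a constant multiple of $\cO$.
Let $\Box=\tna^I\tna_I+\cdots$ be the negative of the ambient
Lichnerowicz Laplacian. If $F$ is a function or tensor with
$\tna_XF=wF$, then
\begin{equation}\label{sl2}
\Box(Q^jF)=2j(n+2w+2j)Q^{j-1}F+Q^j\Box F .
\end{equation}

A {\em lift} of a trace-free symmetric tensor $A$ is an ambient
symmetric $2$-tensor $T$ with tangential part $A$, such that
$$
\tna_XT=-T,\qquad T(X,\cdot)=O(Q^2),\qquad \tna^IT_{IJ}=O(Q).
$$
These conditions determine $T$ along $Q=0$. To see this, consider along
$\{t=1,\rho=0\}$ the coframe $Y=dt$, $Z^a=dz^a$, $X=d\rho$, where $z^a$
are coordinates on the manifold. By \cite[Chapter 3]{FG} the ambient
connection, coupled to that of $g$, satisfies
\begin{equation}\label{frame}
\na_aX=Z_a,\qquad \na_aZ^b=-\delta_a^bY-P_a{}^bX,\qquad
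\na_aY=P_{ab}Z^b .
\end{equation}
Write $T=A_{ab}Z^aZ^b+\eta_a(Z^aX+XZ^a)+\kappa XX$ there. In the
divergence of $T$, the $t$-derivative and the $\rho$-derivative each
contribute $-T(\partial_\rho,\cdot)$. So by \eqref{frame} this
divergence is
$$
\bigl(\dv A+(n-1)\eta\bigr)_aZ^a
+\bigl(\dv\eta-P^{ab}A_{ab}+(n-2)\kappa\bigr)X ,
$$
and therefore
\begin{equation}\label{lift}
\eta=-\frac{\dv A}{n-1},\qquad
\kappa=\frac{\dv\dv A+(n-1)P^{ab}A_{ab}}{(n-1)(n-2)} .
\end{equation}

We need the following results. The operator $K$ is $(-1)^kP_k$ in the
notation of \cite{Mat}.

\begin{theorem}[Matsumoto {\cite[Sections 1, 2 and 4]{Mat}}]\label{mat}
\leavevmode

{\rm(i)} Every $A$ has a lift $T$. The restriction of $\Box^kT$ to $Q=0$
is unchanged if $T$ is replaced by any tensor of the same homogeneity
which agrees with it along $Q=0$. The tangential part $KA$ of $\Box^kT$
is trace-free, and is independent of the choice of ambient metric. This
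defines a conformally invariant differential operator $K$ on trace-free
symmetric $2$-tensors, from weight $1$ to weight $3-n$.

{\rm(ii)} If $\Ric(g_+)=-(n-1)g_+$, and $E$ is trace-free and
divergence-free for $g_+$, then
\begin{equation}\label{factor}
K^{g_+}E=(-1)^k\prod_{i=1}^k(\DE-\lambda_i)E .
\end{equation}
\end{theorem}

We extend $K$ and $D^*$ to all symmetric $2$-tensors by first taking the
trace-free part. In computing $K$ we may take for $g_\rho$ a polynomial
in $\rho$ whose coefficients are natural tensors of $g$
\cite[Chapter 3]{FG}. Thus $K$ is a natural operator, and its behaviour
under constant rescalings of $g$ shows that in coordinates
\begin{equation}\label{coeff}
KA=\sum_{|\alpha|\leq m}a_\alpha\partial^\alpha A
=\sum_{|\alpha|\leq m}\partial^\alpha(b_\alpha A).
\end{equation}
Here $a_\alpha$ and $b_\alpha$ are universal polynomials in $g^{-1}$ and
the derivatives of $g$ of order at most $m-|\alpha|$.

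\section{The operator $K$ on obstruction-flat and on flat manifolds}

We first compute the composition $KD$.

\begin{proposition}\label{detour}
There is a constant $c_n$ such that $KD\si=c_n\,\si\cO$ for every metric
and every function $\si$. In particular $KD=0$ on obstruction-flat
manifolds.
\end{proposition}

\begin{proof}
As in \cite{GJMS}, extend $\si$ to an ambient function $f$, homogeneous
of degree $1$, with $\Box f=O(Q^{k+1})$. This is possible because, for
$w=1-2j$, the constant in \eqref{sl2} is $2j(n+2-2j)$, which is non-zero
for $1\leq j\leq k+1$.

Let $T=\tna^2f$. By homogeneity $\tna_XT=-T$ and $T(X,\cdot)=0$. The
divergence of $T$ is $d\Box f+\tRic(\tna f)=O(Q^k)$. By \eqref{frame}
its tangential part is $\na^2\si+P\si+(\partial_\rho f)g$, and the trace
of this is $\Box f|_{Q=0}=0$. So $T$ is a lift of $D\si$.

On any pseudo-Riemannian manifold the Lichnerowicz Laplacian commutes
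with the Hessian up to derivatives of the Ricci tensor:
$$
\Box T_{IJ}=\tna_I\tna_J\Box f+
\bigl(\tna_I\tRic_{JL}+\tna_J\tRic_{IL}-\tna_L\tRic_{IJ}\bigr)\tna^Lf .
$$
We have $\tna_L\tRic_{IJ}=2kQ^{k-1}X_LB_{IJ}+O(Q^k)$ and $Xf=f$. Also
the first term on the right is a multiple of $Q^{k-1}X_IX_J$, modulo
$O(Q^k)$. Hence $\Box T=Q^{k-1}F$, where
$$
F_{IJ}=-2kfB_{IJ}+X_IV_J+V_IX_J+O(Q)
$$
for some $1$-form $V$. By \eqref{sl2}, along $Q=0$ the tensor $\Box^kT$
is a constant multiple of $F$. Now take tangential parts.
\end{proof}

On Euclidean space $K$ can be written out completely. Let $x$ be one of
the Cartesian coordinates and $e=\na x$. On $1$-forms put
$K_1=\Delta^{k-1}(\Delta-d\dv)$, so that $K_1d=0$.

\begin{proposition}\label{flat}
On Euclidean $\R^n$ let $A$ be trace-free, $v=\dv A$ and $w=\dv v$. Then
\begin{multline}\label{flatK}
(KA)_{ab}=\Delta^kA_{ab}
-\frac{n-2}{n-1}\Delta^{k-1}(\partial_av_b+\partial_bv_a)\\
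+\frac1{n-1}\bigl(g_{ab}\Delta+(n-4)\partial_a\partial_b\bigr)
\Delta^{k-2}w ,
\end{multline}
and
\begin{equation}\label{inter}
K_1\beta_xA=(KA)(e)-x\dv KA .
\end{equation}
\end{proposition}

\begin{proof}
We may take the ambient metric to be flat, with $g_\rho=g$. The
components of a lift in a parallel frame are homogeneous of degree $-1$.
Extend them from $Q=0$ independently of $\rho$. Since
$\Box(t^su)=t^{s-2}\Delta u$ for a function $u$ on $\R^n$, we see that
$KA$ is the $ZZ$-component of $(\na^a\na_a)^kT$, with $\na$ as in
\eqref{frame}.

Here $\na_a=\partial_a+U_a$, where the $U_a$ are the commuting
derivations with $U_aX=Z_a$, $U_aZ^b=-\delta_a^bY$ and $U_aY=0$. Let
$p(\xi)=(\xi\cdot\xi)^k$, with partial derivatives $p_a$ and $p_{ab}$.
Taylor expansion of $p(\partial+U)$ gives
$$
(KA)_{ab}=p(\partial)A_{ab}+p_a(\partial)\eta_b+p_b(\partial)\eta_a
+p_{ab}(\partial)\kappa .
$$
With \eqref{lift} this is \eqref{flatK}.

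Taking the divergence of \eqref{flatK} we get
$\dv KA=\frac1{n-1}K_1v$. Hence
$$
K_1\beta_xA+x\dv KA=K_1\bigl(A(e)\bigr)-\tfrac1{n-1}[K_1,x]v .
$$
The terms on the right are given by
\begin{align*}
K_1\bigl(A(e)\bigr)&=\Delta^kA(e)-\Delta^{k-1}d\bigl(v(e)\bigr),\\
[K_1,x]v&=(n-2)\Delta^{k-1}\partial_xv-(n-4)\Delta^{k-2}\partial_xdw
-\Delta^{k-1}\bigl(w\,dx+d(v(e))\bigr).
\end{align*}
Comparing with \eqref{flatK} yields \eqref{inter}.
\end{proof}

By \eqref{coeff}, formula \eqref{flatK} gives the principal symbol of
$K$ for every metric. Up to the sign $(-1)^k$, at a unit covector $\xi$
it acts by $1$ on trace-free tensors annihilating $\xi$, by
$\frac1{n-1}$ on the tensors $\xi\otimes\eta+\eta\otimes\xi$ with
$\eta\perp\xi$, and by $0$ on $(\xi\otimes\xi)_\circ$. Thus we have the
following.

\begin{lemma}\label{symbol}
On trace-free tensors, the kernel of the symbol of $K$ at $\xi\neq0$ is
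spanned by $(\xi\otimes\xi)_\circ$. The symbols of $K$, $D^*$ and $\tr$
have no common kernel.
\end{lemma}

\section{Neumann conditions and persistence of the Einstein scale}

\subsection{The double}

Let $g$ be a Neumann metric, and let $N$ consist of two copies of $M$
glued along $\Sigma$. We give $N$ the smooth structure in which the
Fermi coordinates $(x,y)$, with $y\in\Sigma$ and $x$ now the signed
distance, are smooth. Let $\iota$ be the reflection of $N$. A tensor $u$
is {\em even} if $\iota^*u=u$ and {\em odd} if $\iota^*u=-u$. It is {\em
piecewise smooth} if it is smooth up to $\Sigma$ on each copy of $M$. We
write $\|\cdot\|_s$ for the norm of the Sobolev space $H^s(N)$. A
piecewise smooth tensor lies in $H^j$, $j\geq1$, exactly when it is
$C^{j-1}$.

The even extension $dx^2+h_{|x|}$ of $g$ is piecewise smooth, and by
\eqref{neumann} it is of class $C^m$. So the coefficients $a_\alpha$ and
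$b_\alpha$ in \eqref{coeff} are piecewise smooth and of class
$C^{|\alpha|}$. It follows that
\begin{equation}\label{maps}
D:H^2\to L^2,\qquad D^*:L^2\to H^{-2},\qquad K:L^2\to H^{-m}
\end{equation}
are bounded, and depend continuously in operator norm on $g\in C^m(N)$.

The doubled metric need not be obstruction-flat across $\Sigma$, since
its derivatives of order $n-1$ may jump. Nevertheless Proposition
\ref{detour} survives on odd functions.

\begin{lemma}\label{weak}
Let $g$ be a Neumann metric. If $\tau$ is smooth and odd on $N$, then
$D\tau$ is piecewise smooth and $C^{m-1}$. If $g$ is obstruction-flat on
$M$, then $KD\tau=0$ on $N$ for every odd $\tau\in H^2$.
\end{lemma}

\begin{proof}
The Christoffel symbols are $C^{m-1}$ and $P$ is $C^{m-2}$, and both are
piecewise smooth. As $\tau$ vanishes on $\Sigma$, the one-sided jets of
$P\tau$ agree to order $m-1$. This gives the first claim. Consequently
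$D\tau\in H^m$ and $KD\tau\in L^2$. If $\cO=0$ then $KD\tau$ vanishes
off $\Sigma$, by Proposition \ref{detour}, and so it is zero. Smooth odd
functions are dense among the odd elements of $H^2$, and the second
claim follows from \eqref{maps}.
\end{proof}

\begin{lemma}\label{estimate}
For all symmetric $2$-tensors $A\in L^2(N)$ we have
$$
\|A\|_0\leq C\bigl(\|KA\|_{-m}+\|D^*A\|_{-2}+\|\tr A\|_0
+\|A\|_{-1}\bigr).
$$
\end{lemma}

\begin{proof}
Write $K$ and $D^*$ with their coefficients inside the derivatives, as
in \eqref{coeff}. For the principal parts, with coefficients frozen at a
point, the estimate follows from Lemma \ref{symbol} and the Fourier
transform. If $A$ is supported near that point then, by continuity of
the coefficients, the error made by freezing is at most $\ep\|A\|_0$.
The lower order terms, and the commutators with a partition of unity,
are compact operators from $L^2$ to $H^{-m}$ or $H^{-2}$ respectively.
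They are therefore bounded by $\ep\|A\|_0+C_\ep\|A\|_{-1}$, for any
$\ep>0$. Summing over the partition gives the result.
\end{proof}

\subsection{Persistence}

Now let $g=\si^2g_+$ be a Neumann compactification of a
Poincar\'e--Einstein metric. We extend $\si$ to an odd function on $N$.
It lies in $H^2$ and satisfies $D\si=0$.

\begin{definition}\label{Hdef}
The space $\cH$ consists of the odd trace-free symmetric $2$-tensors
$A\in L^2(N)$ such that $KA=0$ and $D^*A=0$ on $N$, and such that the
$1$-form $\beta_\si A$ is exact on $M_+$.
\end{definition}

\noindent By Lemma \ref{symbol} the two equations force $A$ to be smooth
wherever $g$ is, and by Lemma \ref{estimate} the space $\cH$ is finite
dimensional.

\begin{theorem}\label{persist}
Suppose that $\cH=0$. Then every obstruction-flat Neumann metric which
is sufficiently close to $g$ in $C^n(M)$ is a compactification of a
Poincar\'e--Einstein metric.
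\end{theorem}

\begin{proof}
Let $g_j$ be obstruction-flat Neumann metrics converging to $g$ in
$C^n(M)$. It is enough to prove the conclusion along a subsequence, and
we pass to subsequences freely.

On a fixed collar, the normal exponential maps of $\Sigma$ for the $g_j$
converge in $C^{n-1}$ to that for $g$. Using a cutoff function we obtain
diffeomorphisms of $M$, converging to the identity in $C^{n-1}$, which
match the two sets of Fermi coordinates near $\Sigma$. After pulling
back by these, all the metrics have the same double $N$, and $g_j\to g$
in $C^m(N)$. We use a subscript $j$ for objects formed from $g_j$.

(i) {\em An approximate Einstein scale.} As $D$ has injective symbol,
for large $j$ we have
$$
\|\tau\|_2\leq C\bigl(\|D_j\tau\|_0+\|\tau\|_0\bigr)
$$
with $C$ independent of $j$. Let $\tau_j$ minimise
$\int_N|D_j\tau|^2$ among odd $\tau\in H^2$ with $\int_N\tau^2=1$, the
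integrals being formed with $g_j$, and let $\mu_j$ be the minimum. Then
$$
D_j^*D_j\tau_j=\mu_j\tau_j \quad\text{on } N .
$$
Indeed this holds against odd test functions by minimality, and against
even ones by parity. In particular $\tau_j$ is smooth on $M_+$. Taking a
multiple of $\si$ as a competitor shows that $\mu_j\to0$. So $\tau_j$
converges, weakly in $H^2$ and strongly in $H^1$, to an odd $\tau\neq0$
with $D\tau=0$.

By \eqref{prolong} the function $\tau$ is smooth on $M$, and being odd
it vanishes on $\Sigma$. Fix $p\in\Sigma$ and choose $c$ so that
$\tau'=\tau-c\si$ has $d\tau'=0$ at $p$. Then $\na^2\tau'$ vanishes on
$T_p\Sigma$, and so $\nu_{\tau'}(p)=0$ by \eqref{prolong}. Thus
$\tau'=0$. That is, $\tau=c\si$ with $c\neq0$.

(ii) {\em We have $\mu_j=0$ for large $j$.} Suppose instead that
$\mu_j>0$ along a subsequence, and put $A_j=\mu_j^{-1/2}D_j\tau_j$.
These are odd and have unit $L^2$-norm with respect to $g_j$. By Lemma
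\ref{weak} and the equation for $\tau_j$,
$$
K_jA_j=0,\qquad D_j^*A_j=\mu_j^{1/2}\tau_j\to0,\qquad \tr_jA_j=0 .
$$
Since the operators \eqref{maps} depend continuously on the metric,
$\|KA_j\|_{-m}$, $\|D^*A_j\|_{-2}$ and $\|\tr A_j\|_0$ all tend to zero.
We may assume that $A_j$ converges in $H^{-1}$. Lemma \ref{estimate},
applied to differences, then shows that it converges in $L^2$. The limit
$A$ is non-zero, odd and trace-free, with $KA=0$ and $D^*A=0$.

On $M_+$, identity \eqref{dS} for the metric $g_j$ reads
$$
\beta_{\tau_j}A_j=\tfrac12\mu_j^{-1/2}\,d\,S_j(\tau_j,\tau_j).
$$
The products $\tau_jA_j$ and $A_j(\na\tau_j)$ converge in $L^1$. So, by
the second expression in \eqref{beta}, these exact forms converge to
$c\,\beta_\si A$ as distributions on $M_+$. The smooth form
$\beta_\si A$ thus integrates to zero against all closed compactly
supported $(n-1)$-forms with values in the orientation bundle. By de
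Rham's theorem it is exact. Hence $0\neq A\in\cH$, a contradiction.

(iii) {\em Conclusion.} We now have $D_j\tau_j=0$, so $\tau_j$ is smooth
on $M$ and vanishes on $\Sigma$. The triples
$(\tau_j,d\tau_j,\nu_{\tau_j})$ are bounded in $L^2$, and are parallel
for connections with uniformly bounded coefficients. They are therefore
uniformly bounded and uniformly Lipschitz. It follows that
$\tau_j/c\to\si$ in $C^1(M)$, and so $\tau_j/c$ is a defining function
for large $j$. By \eqref{dS} the function $S_j(\tau_j,\tau_j)$ is
constant, and on $\Sigma$ it equals $|d\tau_j|^2>0$. After multiplying
$\tau_j$ by a constant, $\tau_j^{-2}g_j$ is Poincar\'e--Einstein.
\end{proof}

\section{Decomposition of the space $\cH$}

We keep the Neumann compactification $g=\si^2g_+$; note that it is
obstruction-flat. Our goal in this section is to replace the order $n-2$
system defining $\cH$ by second order equations on $(M_+,g_+)$.

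For a smooth tensor $u$ on $M_+$ we write $u=O(x^s)$ if, near $\Sigma$,
its components in the coordinates $(x,y)$ satisfy
$|\partial^\alpha u|\leq C_\alpha x^{s-|\alpha|}$ for all $\alpha$. We
say that $u$ is {\em odd modulo $O(x^s)$} if it differs by $O(x^s)$ from
a smooth odd tensor on $N$, and similarly for even. Let $\cC$ be the
space of trace-free symmetric $2$-tensors on $M_+$ which are odd modulo
$O(x^m)$. The odd extension of an element of $\cC$ lies in $H^m(N)$.
Conversely, by Taylor's theorem, a trace-free odd tensor which is
piecewise smooth and $C^{m-1}$ restricts to an element of $\cC$.

\begin{definition}\label{resdef}
Let $\cT$ be the space of symmetric $2$-tensors $E$ on $M_+$ with
$\si E\in\cC$ and $\dv^{g_+}E=0$, and put
$$
\cR_i=\{E\in\cT\mid \DE E=\lambda_iE\},\qquad 1\leq i\leq k .
$$
We call $g$ {\em non-resonant} if all the $\cR_i$ are zero.
\end{definition}

We need three lemmas. The first concerns regularity at $\Sigma$.

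\begin{lemma}\label{regular}
Every $A\in\cH$ is smooth on $M$ and belongs to $\cC$.
\end{lemma}

\begin{proof}
In a chart of $N$ about a point of $\Sigma$, collect the equation
$KA=0$, the derivatives of order $m-2$ of $D^*A=0$, and the derivatives
of order $m$ of $\tr A=0$. This gives a system
$$
\sum_{|\alpha|\leq m}\partial^\alpha(c_\alpha A)=0 ,
$$
in which $c_\alpha$ is piecewise smooth and of class $C^{|\alpha|}$. By
Lemma \ref{symbol} its principal part
$\mathcal{P}=\sum_{|\alpha|=m}\partial^\alpha c_\alpha$ has injective
symbol. Freezing coefficients, for integers $0\leq s\leq m$ and
$u\in H^s$ of small support, we obtain
\begin{equation}\label{apriori}
\|u\|_s\leq C\bigl(\|\mathcal{P}u\|_{s-m}+\|u\|_{s-1}\bigr).
\end{equation}

Suppose that $A\in H^s$ locally, where $0\leq s<m$. For $|\alpha|<m$ we
have $c_\alpha A\in H^{\min(s,|\alpha|)}$, and so
$\partial^\alpha(c_\alpha A)\in H^{s+1-m}$. Hence
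$\mathcal{P}(\chi A)\in H^{s+1-m}$ for a cutoff function $\chi$. The
difference quotients of the coefficients of $\mathcal{P}$ are bounded in
$C^{m-1}$, and thus as multipliers on $H^s$. So \eqref{apriori}, applied
to difference quotients of $\chi A$, gives $A\in H^{s+1}$ locally. By
induction $A\in H^m$.

Now write the system with the coefficients outside the derivatives.
These coefficients are continuous and piecewise smooth, so all their
$y$-derivatives are bounded. Using difference quotients in $y$, and
\eqref{apriori} with $s=m$, we find inductively that all $y$-derivatives
of $A$ are locally in $H^m$. The coefficient of $\partial_x^mA$ is
injective, so it has a left inverse which is smooth on $x\geq0$. Solving
for $\partial_x^mA$ and differentiating repeatedly shows that all
derivatives of $A$ are square integrable on $x>0$. Thus $A$ is piecewise
smooth. Being in $H^m$, it is $C^{m-1}$.
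\end{proof}

\begin{lemma}\label{parity}
The function $\si$ is odd modulo $O(x^n)$, and $\DE$ maps $\cT$ to
itself.
\end{lemma}

\begin{proof}
By \eqref{neumann} there is a smooth even metric $g'=dx^2+h'_x$ near
$\Sigma$ with $g-g'=O(x^{n-1})$. If $S'$ is formed from $g'$, then
$S(\si,\si)=1$ gives
$$
S'(\si,\si)=1+O(x^{n-1}),\qquad \si=x+O(x^2).
$$
Suppose that $\si=\si'+a(y)x^{2j}+O(x^{2j+1})$, with $\si'$ smooth and
odd and $1\leq j\leq k$. As $S'(\si',\si')$ is even, the coefficient of
$x^{2j-1}$ in $S'(\si,\si)$ is $\frac{4j}{n}(n+1-2j)a$. Hence $a=0$. By
induction we may take $\si=\si'+O(x^n)$.

In the coordinates $(x,y)$, the operators $\Delta^{g_+}$ and
$\si\DE\si^{-1}$ are polynomials in $x\partial_x$ and $x\partial_y$ with
smooth coefficients. In these coefficients each derivative of $g$ or of
$\si/x$ is accompanied by a factor of $x$. So replacing $(g,\si)$ by
$(g',\si')$ changes them by $O(x^{n-1})$. The operators formed from
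$(g',\si')$ are smooth across $\Sigma$ and commute with $\iota^*$. It
follows that $\si\DE\si^{-1}$ preserves the tensors which are odd modulo
$O(x^m)$. Finally, on an Einstein manifold $\DE$ preserves the
trace-free, divergence-free tensors \cite[Chapter 12]{Be}.
\end{proof}

Next we change the gauge condition $D^*A=0$ to one adapted to $g_+$. We
use the following case of \cite[Theorem C]{Lee}. If $C^{l,\theta}$,
$0<\theta<1$, are the H\"older spaces of $g_+$, then
\begin{equation}\label{iso}
n-\Delta^{g_+}:\ \si^sC^{l+2,\theta}\to\si^sC^{l,\theta}
\quad\text{is an isomorphism for } -1<s<n .
\end{equation}

\begin{lemma}\label{gauge}
For each $A\in\cH$ there is an odd $\tau\in H^2(N)$, smooth on $M_+$,
such that $\si^{-1}(A-D\tau)\in\cT$.
\end{lemma}

\begin{proof}
Write $\beta_\si A=df$. By Lemmas \ref{regular} and \ref{parity}, the
form $\beta_\si A$ is smooth on $M$ and even modulo $O(x^m)$. So $f$ is
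smooth on $M$ and, on integrating $\partial_xf$, we see that it is even
modulo $O(x^{n-1})$. We have
$$
(n-\Delta^{g_+})\bigl(a(y)x^s\bigr)=(n-s)(s+1)a(y)x^s+O(x^{s+1}),
$$
and the constant is non-zero for $s=0,2,\ldots,n-2$. The same holds for
the operator formed from $(g',\si')$ above, which preserves even
functions. Solving term by term, we find a smooth even $u'$ with
$(n-\Delta^{g_+})u'=nf+O(x^{n-1})$. By \eqref{iso}, with $s=n-1$ and all
$l$, there is then $u=u'+O(x^{n-1})$ with $(n-\Delta^{g_+})u=nf$.

Let $\tau$ be the odd extension of $\si u$. On $M_+$ it is odd modulo
$O(x^n)$. Thus $\tau\in H^2$, and $D\tau\in\cC$ by the first part of
Lemma \ref{weak}. By \eqref{scale} we have $S(\si,\tau)=f$. So
\eqref{dS} gives $\beta_\si(A-D\tau)=0$, and by \eqref{scale} this is
the required divergence condition.
\end{proof}

\begin{theorem}\label{decomp}
There is an isomorphism
$$
\cH\cong\cR_1\oplus\cdots\oplus\cR_k .
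$$
\end{theorem}

\begin{proof}
Let $\cZ$ be the null space of $\prod_{i=1}^k(\DE-\lambda_i)$ in $\cT$.
The $\lambda_i$ are distinct, since $2i+2j\neq n-1$. By Lemma
\ref{parity} the operators
$$
\prod_{j\neq i}\frac{\DE-\lambda_j}{\lambda_i-\lambda_j},
\qquad 1\leq i\leq k,
$$
act on $\cZ$. They sum to the identity and project onto the $\cR_i$.
Hence $\cZ=\cR_1\oplus\cdots\oplus\cR_k$, cf.\ \cite{GS1}. By
\eqref{factor} and conformal invariance, $\cZ$ consists of those
$E\in\cT$ for which $K(\si E)=0$ on $M_+$.

Let $E\in\cZ$, and extend $\si E$ to an odd tensor on $N$. This lies in
$H^m$, so $K(\si E)=0$ on all of $N$. The image under $D$ of the odd
elements of $H^2$ is closed in $L^2$. Let $\pi E=\si E-D\tau$ be the
component of $\si E$ orthogonal to this image. Then $D^*\pi E=0$, and
$K\pi E=0$ by Lemma \ref{weak}. So $\pi E$, and hence also $\tau$, is
smooth on $M_+$. There $\beta_\si\pi E=-dS(\si,\tau)$, by \eqref{dS} and
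\eqref{scale}. We have therefore defined a linear map $\pi:\cZ\to\cH$.

If $A\in\cH$ and $\tau$ is as in Lemma \ref{gauge}, then
$E=\si^{-1}(A-D\tau)$ lies in $\cZ$ and $\pi E=A$. So $\pi$ is
surjective.

Suppose finally that $\pi E=0$, that is $\si E=D\tau$. Then
$S(\si,\tau)$ is constant on $M_+$. Subtracting a multiple of $\si$ from
$\tau$, we may assume that it is zero. Since $D\tau\in\cC$, both $D\tau$
and $\dv D\tau$ are bounded. Integrating \eqref{prolong} along the
normal geodesics shows that $d\tau$ is bounded. As $\tau$ vanishes on
$\Sigma$, the function $u=\tau/\si$ is bounded, and by \eqref{scale} it
satisfies $(n-\Delta^{g_+})u=0$. Interior estimates and \eqref{iso},
with $s=0$, give $u=0$. Thus $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A compactification of a Poincar\'e--Einstein metric is obstruction-flat,
because $\cO$ is conformally invariant and vanishes for Einstein metrics
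\cite{FG}. For the converse, non-resonance gives $\cH=0$ by Theorem
\ref{decomp}, and so Theorem \ref{persist} applies.
\end{proof}

\section{Hyperbolic manifolds}\label{hyp}

View $\Hy^n$ as the upper hemisphere of $S^n$. Let $\Gamma$ be a
torsion-free convex cocompact group of isometries, not cocompact, with
limit set $\Lambda$ in the equator. It acts on $S^n$ by M\"obius
transformations which commute with the equatorial reflection. On
$\Omega=S^n\setminus\Lambda$ the action is free, proper and cocompact,
and $N=\Gamma\backslash\Omega$ is the double. Let $g$ be a smooth even
metric in the conformal class of $N$. Its restriction to $M$ is a
symmetric compactification of $\Gamma\backslash\Hy^n$, and is clearly
Neumann. In this setting the elements of $\cH$ are smooth on $N$.

\subsection{Limit sets of dimension less than two}

\begin{proof}[Proof of Theorem \ref{mainhyp}]
By Theorem \ref{decomp} we must show that any $A\in\cH$ vanishes. The
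form $\beta_\si A$ is smooth and even on $N$, and exact on $M_+$. By
even extension of a primitive, $\beta_\si A=df$ for a smooth function
$f$ on $N$. We lift everything to $\Omega$, and project
stereographically from a point $p\notin\Lambda$ of the equator. Until
step (iv) we use the Euclidean metric, and rescale $A$ and $\si$
according to their weight. Then $\si=x$ is a Cartesian coordinate, and
$\Lambda$ is a compact subset of $\{x=0\}$. Smoothness at $p$ gives
$\partial^\alpha A(z)=O(|z|^{-2-|\alpha|})$ as $z\to\infty$. If $\Gamma$
is trivial then steps (i) and (ii) are not needed.

(i) {\em Growth at the limit set.} Let $r$ be the distance to $\Lambda$.
We claim that
\begin{equation}\label{growth}
|A|\leq C/r \quad\text{near } \Lambda .
\end{equation}
Write the lift of $g$ as $\phi^{-2}$ times the round metric. Then
$|A|\leq C/\phi$ near $\Lambda$, and
$\phi(\gamma z)=|\gamma'(z)|\phi(z)$ for $\gamma\in\Gamma$. On
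$S^n\subset\R^{n+1}$ we have the standard formulae
$$
|\gamma'(z)|=\frac{1-|a|^2}{|z-a|^2},\qquad
|\gamma z-\gamma q|^2=|\gamma'(z)|\,|\gamma'(q)|\,|z-q|^2,
$$
where $a$ is a point of the unit ball depending on $\gamma$. The set
$\Lambda$ has at least two points, and some $q\in\Lambda$ satisfies
$|q-a|\geq\frac12\operatorname{diam}\Lambda$. For this $q$ we get
$|\gamma'(q)|\leq C|\gamma'(z)|$, and so
$|\gamma z-\gamma q|\leq C|\gamma'(z)|$, with $C$ independent of
$\gamma$ and $z$. Let $z$ range over a compact set whose translates
cover $\Omega$. It follows that $r\leq C\phi$ near $\Lambda$, and this
proves \eqref{growth}.

Let $\delta<2$ be the Hausdorff dimension of $\Lambda$. By Sullivan
\cite{Su}, $\Lambda$ carries a finite measure for which small balls of
radius $\ep$, centred on $\Lambda$, have mass comparable to
$\ep^\delta$. (This is trivial if $\Lambda$ consists of two points.)
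Hence
\begin{equation}\label{volume}
\operatorname{vol}\{r<\ep\}\leq C\ep^{n-\delta},\qquad
\int_{\{r<\ep\}}|A|\leq C\ep^{n-1-\delta}.
\end{equation}
Thus $A$ defines a tempered distribution on $\R^n$, and $F=KA$ is an odd
tensor distribution supported on $\Lambda$.

(ii) {\em We have $F=0$.} Choose cutoff functions $\chi_\ep$, equal to
$1$ near $\Lambda$ and supported in $\{r<\ep\}$, with
$|\partial^\alpha\chi_\ep|\leq C_\alpha\ep^{-|\alpha|}$. Let $\psi$ be a
test tensor. Since $|x|\leq r$, the derivatives of order $m$ of
$\chi_\ep x\psi$ are bounded by $C\ep^{1-m}$. By \eqref{volume},
$$
|\langle xF,\psi\rangle|=|\langle F,\chi_\ep x\psi\rangle|
\leq C\ep^{1-m}\,\ep^{n-1-\delta}=C\ep^{2-\delta}.
$$
Letting $\ep\to0$ we obtain $xF=0$.

Next, the distribution $\beta_xA-df$ is supported on $\Lambda$. Both $f$
and $xA$ are bounded near $\Lambda$. So by \eqref{beta} and
\eqref{volume} its pairing with $\chi_\ep$ times a test form is at most
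$C\ep^{n-1-\delta}$. Thus $\beta_xA=df$ on all of $\R^n$. Now $xF=0$
implies $x\dv F=-F(e)$, and so \eqref{inter} gives
$$
0=K_1df=F(e)-x\dv F=2F(e).
$$
Therefore $F$ has only tangential components. Being annihilated by $x$,
each is the product of a distribution on $\{x=0\}$ with the Dirac
measure in $x$. Such a tensor is even. As $F$ is also odd, $F=0$.

(iii) {\em We have $A=D\tau$ on $\Omega$.} Since $KA=0$ on $\R^n$, Lemma
\ref{symbol} shows that, away from the origin, the Fourier transform of
$A$ is a scalar distribution times $(\xi\otimes\xi)_\circ$. With
$v=\dv A$, consider
$$
dv\qquad\text{and}\qquad
\partial_aA_{bc}-\partial_bA_{ac}+\tfrac1{n-1}(v_ag_{bc}-v_bg_{ac}).
$$
By \eqref{prolong}, these are given by constant coefficient operators
which annihilate the range of $D$. So their Fourier transforms are
supported at the origin, and they are polynomials. They tend to zero at
infinity, and hence vanish.

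By the Poincar\'e lemma for distributions, $d\nu=-\frac1{n-1}v$ for some
$\nu$. The derivative of $A-\nu g$ is then totally symmetric, and two
further applications of that lemma give $A-\nu g=\na^2\tau$. Thus
$A=D\tau$, and $\tau$ is smooth on $\Omega\setminus\{p\}$.

Repeat the construction with another point $p'$. The two functions of
weight $1$ so obtained differ by a solution of $D\tau=0$ on the
connected set $\Omega\setminus\{p,p'\}$. By \eqref{prolong} any such
solution has the form
\begin{equation}\label{quadric}
a+b\cdot z+c|z|^2 ,
\end{equation}
and so extends smoothly to $S^n$ as a function of weight $1$. Hence
$\tau$ extends smoothly to $\Omega$. Since $A$ is odd, we may replace
$\tau$ by its odd part.

(iv) {\em The function $\tau$ descends to $N$.} Return to the lifted
metric $g$, for which $\Gamma$ acts by isometries preserving $\si$, $A$
and $f$. For $\gamma\in\Gamma$, the function $\gamma^*\tau-\tau$ is odd
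and is annihilated by $D$. By \eqref{quadric} it equals $c_\gamma\si$
for a constant $c_\gamma$. By \eqref{dS} we have $dS(\si,\tau)=df$, so
$S(\si,\tau)$ is $\Gamma$-invariant. Therefore
$$
c_\gamma=S(\si,\gamma^*\tau-\tau)=0 .
$$
So $A=D\tau$ on $N$, and $\int_N|A|^2=\int_N\tau\,D^*A=0$.

The last assertion of the theorem is Theorem \ref{main} in the case that
$\Gamma$ is trivial.
\end{proof}

\subsection{Resonant examples}\label{examples}

First we show that the bound on the dimension of the limit set cannot be
relaxed. Let $W$ be a closed hyperbolic $3$-manifold. Its fundamental
group acts on $\Hy^n\supset\Hy^3$ with limit set $S^2$. The double is
$N=W\times S^{n-3}$, and we take for $g$ the product of the metrics of
curvature $-1$ and $1$. Then $\si$ is a linear coordinate function on
the sphere factor.

\begin{proposition}\label{sharp}
This compactification is resonant.
\end{proposition}

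\begin{proof}
Let $\Theta$ be the trace-free part of $g_W$, and put $A=\si\Theta$.
This is odd and non-zero. As $\Theta$ is parallel, we have
$D^*A=\Theta^{ab}(D\si)_{ab}=0$. Also $\beta_\si A$ is a constant
multiple of $\si\,d\si$, which is exact. By Theorem \ref{decomp} it
remains to show that $KA=0$.

The curvature of $g$ is built from the parallel tensors $g_W$ and
$g_{S^{n-3}}$, and $\na^2\si=-\si g_{S^{n-3}}$. By naturality $KA$ is a
sum of contractions of these tensors with derivatives of $\si$ of even
order. It is trace-free, so $KA=cA$ for a constant $c$.

Identify the universal cover of $N$ with
$\R^2\times(\R^m\setminus\{0\})$, so that $g$ is $|\zeta|^{-2}$ times
the Euclidean metric and $\si=\zeta_1/|\zeta|$, where $\zeta\in\R^m$. In
the Euclidean scale the components of $A$ depend only on $\zeta$, and
are homogeneous of degree $-1$. They are locally integrable on $\R^m$,
so the components of $KA$ extend to homogeneous distributions of degree
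$-m-1$. Away from $\zeta=0$, a diagonal component in the $\R^2$
directions is $c(1-\frac3n)\zeta_1|\zeta|^{-m-2}$. Multiplying by
$\zeta_1$, we see that $c\,\zeta_1^2|\zeta|^{-m-2}$ extends to a
homogeneous distribution of degree $-m$ on $\R^m$. Such a distribution
vanishes on $\chi(\zeta)-\chi(2\zeta)$ for every test function $\chi$.
Take $\chi$ radial, non-increasing and equal to $1$ near the origin.
This forces $c=0$.
\end{proof}

\begin{remark}
We do not know whether the conclusion of Theorem \ref{main} holds for
this example. Proposition \ref{sharp} shows only that its hypothesis
fails.
\end{remark}

Finally we show that some hypothesis is needed in Theorem \ref{main}.
Let $W$ now be a closed hyperbolic manifold of dimension $n-1$. On
$M=W\times[0,\pi]$ consider
$$
g_s=g_W+s^2d\theta^2,\qquad s>0 .
$$
These are Neumann metrics. They are conformally flat, and so
obstruction-flat. The metric $g_1$ is a compactification of the
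hyperbolic metric $(\sin\theta)^{-2}g_1$.

\begin{proposition}
For $s\neq1$ the metric $g_s$ is not a compactification of a
Poincar\'e--Einstein metric.
\end{proposition}

\begin{proof}
Put $x=s\theta$, so that $P=\frac12(dx^2-g_W)$. Let $\tau$ be a defining
function with $D\tau=0$. The mixed components of this equation show that
$\tau$ is the sum of a function of $x$ and a function on $W$. It
vanishes at $x=0$, so it depends on $x$ alone. The remaining components
give $\tau''+\tau=0$. Thus $\tau$ is a multiple of $\sin x$, and this is
a defining function on $0\leq x\leq s\pi$ only when $s=1$.
\end{proof}

\end{document}
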